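# Manhattan curves of arbitrary pairs of cubulations: rigidity, analyticity and phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantrell and Reyes proved analyticity of the Manhattan curve, and a mean-distortion rigidity theorem, for pairs of cubulations that are virtually co-special, have the same convex-cocompact subgroups, and admit a contracting element. We prove the rigidity theorem assuming only a contracting element. We also prove analyticity outside a compact subinterval of the open interval between the curve's two intercepts. If the convex-cocompact subgroups agree, the curve is analytic everywhere, with no specialness assumption. A right-angled Artin group shows that in general the curve can have corners arbitrarily close to both intercepts. The method applies to all geometric actions with contracting elements.

## 1. Introduction

Throughout, $\Gamma$ is a group that is not virtually cyclic and acts geometrically (properly, cocompactly and isometrically) on proper geodesic spaces $X_1,X_2$. Fix base points $o_i$, and put
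$$d_i(g,h)=d(go_i,ho_i),\qquad |g|_i=d_i(1,g),\qquad \ell_i(g)=\lim_n |g^n|_i/n .$$
Let $v_i$ be the exponential growth rate of $\#\{g:|g|_i<T\}$. The *Manhattan curve* and its orbital version are
$$\theta(s)=\inf\Big\{t:\sum_{[g]}e^{-t\ell_1(g)-s\ell_2(g)}<\infty\Big\},\qquad \Theta(s)=\inf\Big\{t:\sum_{g\in\Gamma}e^{-t|g|_1-s|g|_2}<\infty\Big\},$$
where $[g]$ runs over conjugacy classes.

An element $f$ is *contracting* if $n\mapsto f^no$ is a quasi-isometric embedding and balls disjoint from $\langle f\rangle o$ have uniformly bounded nearest-point projections to it. A *cubulation* is a geometric cubical action on a CAT(0) cube complex. We allow any invariant positive weights on hyperplanes (cuboid complexes), and use the weighted path metric on the 1-skeleton.

### Previous results

Cantrell and Reyes [CR, Theorems 1.2 and 6.1] proved that $\theta$ is analytic, together with part (b) of Theorem A below, for pairs of cubulations such that:

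- **(H1)** they are virtually co-special;
- **(H2)** they have the same convex-cocompact subgroups;
- **(H3)** there is a contracting element.

For hyperbolic groups, Cantrell and Tanaka proved $C^1$ regularity and rigidity [CT1], and analyticity for word metrics [CT2]. Cantrell, Carrasco, Corso and Rodriguez Hertz [CCCR] recently proved $C^1$ regularity and rigidity on irreducible right-angled Artin and Coxeter groups. They require the Gromov products of both metrics to be dominated by that of the standard word metric, which is an analogue of (H2). For relatively Anosov groups, $C^1$ regularity is proved in [RW, KOZ].

For general actions with contracting elements, Wan, Xu and Yang [WXY] obtain a rigidity theorem *assuming* that $\theta$ is either strictly convex or a line. They describe this dichotomy as a hard problem.

### New results

**Theorem A.** *Let $X_1,X_2$ be any two cubulations of $\Gamma$, and assume only (H3).*

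**(a)** *The convex decreasing function $\theta$ is analytic on an open set containing $(-\infty,0]\cup[v_2,\infty)$.*

**(b)** *The mean distortion*
$$\tau=\lim_{T\to\infty}\frac1{\#\{[g]:\ell_1(g)<T\}}\sum_{[g]:\,\ell_1(g)<T}\frac{\ell_2(g)}T$$
*exists, and $\tau=-\theta'(0)\ge v_1/v_2$. The following are equivalent: $\theta$ is a line; $\ell_1$ and $\ell_2$ are proportional; $\tau=v_1/v_2$.*

**(c)** *If (H2) holds, or if $\Gamma$ is hyperbolic relative to virtually abelian subgroups, then $\theta$ is analytic on $\mathbb R$.*

So (H1) is never needed, and (H2) is not needed for rigidity. Part (c) covers all pairs of cubulations of cusped hyperbolic 3-manifold groups, for which (H2) can fail [CR, §5.1]. The range in (a) is optimal, and the dichotomy assumed in [WXY] can fail:

**Theorem B.** *For every $\varepsilon>0$, the right-angled Artin group $(\mathbb F_5\times\mathbb Z^5)*\mathbb Z$ has two cubulations satisfying (H1) and (H3) for which $\theta$ is affine on an interval $[s_0,s_1]$ and is not differentiable at $s_0$ or $s_1$. Here $0<s_0<\varepsilon v_2$ and $(1-\varepsilon)v_2<s_1<v_2$.*

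Hypothesis (H3) cannot be dropped. Let $\mathbb F_2\times\mathbb F_2$ act on a product of two 4-valent trees, with edge lengths $(1,2)$ for $X_1$ and $(1,3)$ for $X_2$. Then $\theta(s)=\max\{\log3-s,(\log 3-3s)/2\}$, which violates both (a) and (b).

Theorem A comes from a general theorem. Call a locally finite metric graph *of finite type* if, for all vertices $p,p'$, the function $y\mapsto d(p,y)-d(p',y)$ takes finitely many values on vertices. Cayley graphs and cubulations are of finite type. Actions on graphs are by automorphisms, and base points are vertices. We use three optional conditions, each asserted for some constant $r$.

- **(S)** For all $g$ and $0\le a\le|g|_1$, we can write $g=g'g''$ with $\big||g'|_1-a\big|\le r$ and $|g'|_i+|g''|_i\le|g|_i+r$ for both $i$.
- **(R)** For each $i$, every conjugacy class contains an $h$ with $|h|_i\le\ell_i(h)+r$.
- **(R⁺)** Condition (R) holds with the same $h$ for both $i$.

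**Theorem C.** *Suppose that each of the two geometric actions has a contracting element.*

1. *$\Theta$ is $C^1$ on an open set $U\supset\mathbb R\setminus(0,v_2)$. It is analytic on $U$ if both spaces are graphs of finite type. Under (S), $U=\mathbb R$.*
2. *Unless $\ell_1,\ell_2$ are proportional, $\Theta$ is strictly convex on each component of $U$.*
3. *Put $\tau=-\Theta'(0)$. For every $\varepsilon>0$, the set of $g$ with $\big||g|_2-\tau|g|_1\big|>\varepsilon|g|_1$ has $d_1$-growth rate less than $v_1$. Moreover $\tau\ge v_1/v_2$, with equality if and only if $\ell_1,\ell_2$ are proportional.*
4. *Under (R), $\theta=\Theta$ on a neighbourhood of $\mathbb R\setminus(0,v_2)$, part 3 also holds for conjugacy classes and translation lengths, and the conclusions of Theorem A(b) hold. Under (R⁺), $\theta=\Theta$ on $\mathbb R$.*

Parts 1–3 apply, for example, to any two word metrics on a non-elementary relatively hyperbolic group. Part 4 removes the dichotomy hypothesis from the rigidity theorem of [WXY]. Indeed, under (R), if $v_1=v_2$ and $\ell_1=\ell_2$ on a set of conjugacy classes of full growth rate, then $\tau=1$, and so $\ell_1=\ell_2$. We do not treat non-proper actions or the shrinking-interval theorem of [CR].

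**Method.** We replace the finite automaton of [CR] by an infinitely generated free subsemigroup on which both lengths are almost additive. The main step is to show that its generators have exponentially small tails (Proposition 4.1).

**Conventions.** Constants $C,c>0$ and $O(\cdot)$ never depend on the group elements under discussion. We use freely that $d_1$ and $d_2$ are quasi-isometric. In particular $\Theta$ is finite, convex and decreasing, with $\Theta(0)=v_1$ and $\Theta(v_2)=0$.

## 2. Two partial orders

### Projections

By [WXY, §1.4], some $f\in\Gamma$ is contracting in both spaces. Put
$$E=\{g: gf^ng^{-1}=f^{\pm n}\text{ for some }n\ge1\},\qquad \mathbf Y=\Gamma/E.$$
Work in either space, and drop the index. The following facts are standard [ACT, §2; Y, §2].

- The subgroup $\langle f\rangle$ has finite index in $E$.
- Nearest-point projections to the sets $Yo$, $Y\in\mathbf Y$, are uniformly *constricting*: if projections of $x,z$ are more than $C$ apart, every geodesic $[x,z]$ passes within $C$ of both. In particular they increase distances by at most $2C$.
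- These projections satisfy the Bestvina–Bromberg–Fujiwara axioms.

By [BBFS, Theorem 4.1 and its proof], a bounded equivariant modification gives non-empty sets $\pi_Y(Z)\subset Yo$, for $Y\ne Z$, satisfying (P0)–(P2) below for some $\xi$. Here $d_Y(W,Z)=\operatorname{diam}(\pi_Y(W)\cup\pi_Y(Z))$. After enlarging $\xi$, constriction gives (P3).

- **(P0)** $\operatorname{diam}\pi_Y(Z)\le\xi$.
- **(P1)** If $d_Y(W,Z)>\xi$, then $\pi_W(Y)=\pi_W(Z)$.
- **(P2)** For all $W,Z$, only finitely many $Y$ satisfy $d_Y(W,Z)>\xi$.
- **(P3)** If $d(x,Wo)\le r$, $z\in Zo$ and $d_Y(W,Z)>r+\xi$, then every geodesic $[x,z]$ passes within $\xi$ of $\pi_Y(Z)$.

Fix $k\notin E$. The group $F=E\cap kEk^{-1}$ preserves the bounded set $\pi_E(kE)$, so it is finite. Using (P2), choose $D$ and $K$ such that, in both spaces,
$$D\ge\xi+\operatorname{diam}(\{o\}\cup\pi_E(kE)),\qquad K\ge D+\xi,\qquad K\ge\sup_Y d_Y(E,kE).$$

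### The order

We adapt the standard paths of [BBFS]. Say that $Y$ is *between* $W$ and $Z$ if $Y\ne W,Z$ and $d_Y(W,Z)>K$. A sequence in $\mathbf Y$ is *straight* if each interior term is between its neighbours.

**(B1)** *Subsequences of straight sequences are straight. A straight sequence with at least three terms has distinct terms.*

Indeed, by (P1), deleting an interior term does not change the relevant projections to its neighbours. Distinctness then follows from (P0).

**(B2)** *If $Y\ne Y'$ are between $W$ and $Z$, then $(W,Y,Y',Z)$ or $(W,Y',Y,Z)$ is straight.*

Since $K\ge2\xi$, we may assume by symmetry that $d_Y(W,Y')>\xi$. Then $\pi_{Y'}(Y)=\pi_{Y'}(W)$, so $Y'$ is between $Y$ and $Z$. Hence $\pi_Y(Y')=\pi_Y(Z)$, so $Y$ is between $W$ and $Y'$.

For $u\in\Gamma$ put $u^-=uE$ and $u^+=ukE$. This pair determines, and is determined by, $uF$. By the choice of $K$, nothing is between $u^-$ and $u^+$. Define
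$$A(u)=\{W:(W,u^-,u^+)\text{ is straight}\},\qquad B(u)=\{Z:(u^-,u^+,Z)\text{ is straight}\},$$
$$\mathcal G(W,Z)=\{u:W\in A(u),\ Z\in B(u)\}.$$
Write $u\prec v$ if $(u^-,u^+,v^-,v^+)$ is straight, after deleting the repetition if $u^+=v^-$. Call $u,v$ *comparable* if $u\prec v$, $v\prec u$ or $uF=vF$.

**Lemma 2.1.**

(a) *The relation $\prec$ is a left-invariant strict partial order that depends only on $F$-cosets. If $u\prec v$, then $A(u)\subset A(v)$ and $B(v)\subset B(u)$. Also $A(u)\cap B(u)=\emptyset$.*

(b) *$u\prec v$ if and only if $u^-\in A(v)$ and $v^+\in B(u)$.*

(c) *Any two elements of $\mathcal G(W,Z)$ are comparable. If $x\prec y$, then $\{u:x\prec u\prec y\}=\mathcal G(x^-,y^+)$.*

(d) *If $u\prec v\prec v'\prec w$, then $B(u)\cup A(w)=\mathbf Y$.*

(e) *If $u\in\mathcal G(W,Z)$, every geodesic from a point within $D$ of $Wo$ to a point of $Zo$ passes within $D$ of $uo$.*

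*Proof.* Straight sequences overlapping in two terms concatenate to a straight sequence. With (B1), this gives (a) and the forward implication in (b).

Suppose that $Z\in B(u)$ and that $Y$ is between $u^-$ and $Z$. Since nothing is between $u^-$ and $u^+$, (B2) gives
$$Y=u^+\quad\text{or}\quad(u^-,u^+,Y,Z)\text{ is straight}.\tag{$*$}$$
Taking $Y=v^-$ and $Z=v^+$ completes (b). If $Z\in B(v)$, then $\pi_{v^-}(Z)=\pi_{v^-}(v^+)$. So $(*)$ also shows:
$$\text{if }Z\in B(u)\cap B(v)\text{ and }v^-\text{ is between }u^-\text{ and }Z,\text{ then }u\prec v.\tag{$**$}$$

Let $u,v\in\mathcal G(W,Z)$. If $u^-=v^-$, then $(*)$ with $Y=v^+$ forces $u^+=v^+$. Otherwise (B2) and $(**)$ make $u,v$ comparable. If $x\prec y$ and $u\in\mathcal G(x^-,y^+)$, then $(**)$ gives $x\prec u$, and symmetrically $u\prec y$. The converse follows from (b). This proves (c).

In (d), the sequence $(u^-,u^+,v^+,w^-,w^+)$ is straight, so $v^+\in B(u)$. Any $V\ne v^+$ satisfies $d_{v^+}(u^+,V)>\xi$ or $d_{v^+}(V,w^-)>\xi$. By (P1), $V\in B(u)$ or $V\in A(w)$, respectively.

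In (e), we have $d_{u^-}(W,Z)>K$ and $\pi_{u^-}(Z)=u\pi_E(kE)$. Apply (P3). ∎

At most $C(1+n)$ group elements move $o$ to within $D$ of a given geodesic of length $n$. Consequently
$$x\prec u\prec y\ \Longrightarrow\ d(x,u)+d(u,y)\le d(x,y)+C,\qquad \#\{u:x\prec u\prec y\}\le C(1+d(x,y)).\tag{2.1}$$

For a chain $u_0\prec\dots\prec u_m$, put $J(Z)=\#\{l:Z\in B(u_l)\}$. By (a) and (d), $Z\in B(u_l)$ for $l<J(Z)$, and $Z\in A(u_l)$ for $l\ge J(Z)+3$. So (e) gives, for $x\in W$ and $z\in Z$,
$$|J(W)-J(Z)|\le3+\#\{l:d(u_lo,[xo,zo])\le D\}\le C(1+d(x,z)).\tag{2.2}$$

### Comparing the two orders

Restore the indices, and write $x\ll y$ if both $x\prec_1y$ and $x\prec_2y$. A geodesic of one space may backtrack along a chain when viewed in the other. The next lemma shows that it does so only logarithmically.

**Lemma 2.2.** *There is $C$ with the following property. Let $u_0\ll\dots\ll u_m$, $z\in\Gamma$, $j\in\{1,2\}$ and $r\ge0$.*

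- *If $d_j(u_0,u_m)+d_j(u_m,z)\le d_j(u_0,z)+r$, then $z^\pm\in B_1(u_l)\cap B_2(u_l)$ for $l\le m-C\big(r+\log(2+d_j(u_m,z))\big)$.*
- *If $d_j(z,u_0)+d_j(u_0,u_m)\le d_j(z,u_m)+r$, then $z^\pm\in A_1(u_l)\cap A_2(u_l)$ for $l\ge C\big(r+\log(2+d_j(z,u_0))\big)$.*

*Proof.* Put $n=d_j(u_m,z)$. For $a\in[0,n]$, choose $z_a\in\Gamma$ uniformly close to the point at time $a$ on an $X_j$-geodesic from $u_m$ to $z$, with $z_0=u_m$ and $z_n=z$. By (2.1), for all $l$,
$$d_j(u_l,z_a)\ge d_j(u_0,z)-d_j(u_0,u_l)-d_j(z_a,z)\ge a-r-C.$$

Fix $i$, and define $J$ using $\prec_i$. By quasi-isometry, there are $\epsilon>0$ and $a_0=C(1+r)$ such that, for $a_0\le a\le b\le(1+\epsilon)a$, an $X_i$-geodesic from $z_a$ to $z_b$ stays more than $D$ from every $u_l$. Then $|J(z_a^-)-J(z_b^-)|\le3$ by (2.2).

We can cover $[a_0,n]$ by $O(\log(2+n))$ such steps. The initial segment changes $J$ by $O(1+r)$, and switching between superscripts $\pm$ changes it by $O(1)$. Since $J(u_m^+)=m$, the first claim follows. The second is proved in the same way, starting from $J(u_0^-)=0$. ∎

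## 3. A large free semigroup

The set $M=\{g:1\ll g\}$ is a semigroup. By (2.1),
$$|gh|_i=|g|_i+|h|_i+O(1),\qquad \ell_i(g)=|g|_i+O(1)\qquad(g,h\in M).\tag{3.1}$$
The two orders might list the same elements differently, so factorization in $M$ might not be unique. We therefore refine $\ll$. Write $x\lhd y$ if
$$x\ll y\quad\text{and there is no }w\text{ with }x\prec_1w\prec_1y\text{ and }w\prec_2x.$$
Put $N=\{g:1\lhd g\}$.

**Lemma 3.1.** *The relation $\lhd$ is transitive. There is $I\subset N$ such that each $g\in N$ is uniquely a product $g_1\cdots g_nu$ with $n\ge1$, $g_l\in I$ and $u\in F$. The number $\nu(g):=n$ is one more than the number of cosets $wF$ with $1\lhd w\lhd g$, and $\nu(g)\le C(1+|g|_1)$.*

*Proof.* Let $x\lhd y\lhd z$, and suppose that $x\prec_1w\prec_1z$ and $w\prec_2x$. Then $w\prec_2y$, so $wF\ne yF$. By Lemma 2.1(c), $w\prec_1y$ or $y\prec_1w$. These contradict $x\lhd y$ and $y\lhd z$, respectively. So $\lhd$ is transitive.

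Now let $1\lhd u\lhd g$ and $1\lhd v\lhd g$, with $uF\ne vF$. These elements are comparable in both orders; say $u\prec_1v$. Since $u\lhd g$, no $w$ with $u\prec_1w\prec_1g$ satisfies $w\prec_2u$. This gives first $u\prec_2v$, and then $u\lhd v$.

Thus the cosets in the $\lhd$-interval from $1$ to $g$ form a chain, whose size is bounded by (2.1). Let $I$ contain one representative of each coset $hF\subset N$ for which the $\lhd$-interval from $1$ to $h$ is empty. The partial products in a factorization of $g$ must list exactly the cosets of its chain. Conversely, this chain determines the factors successively. ∎

In particular $I$ generates a free semigroup. Put $L(g)=\log(3+|g|_1)$. Part (a) of the next lemma is a version of Yang's extension lemma [Y].

**Lemma 3.2.** (a) *There is a finite set $S$ with $\Gamma=SMS$.*

(b) *For every $g$ there are $b,b'$ with $bgb'\in N$ and $|b|_1+|b'|_1\le C(1+\log L(g))$.*

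*Proof.* Put $a_1=kf^n$ and $a_2=kf^{n+1}$. We have $a_1^-=kE=1^+$ and $\pi_{kE}(a_1^+)=kf^n\pi_E(kE)$, and similarly for $a_2$. So $1\ll a_1$ and $1\ll a_2$ for large $n$. Since $a_p^-=1^+$, the intervals from $1$ to $a_p$ are empty in both orders. Hence $a_1,a_2\in N$.

(a) The set $B_1(1)\cap B_2(1)$ contains $a_1^+$. After translating, we find $x$ with $E\in B_1(x)\cap B_2(x)$. Put $x_p=f^{pm}x$ for $1\le p\le5$, with $m$ large. If $Z\notin B_i(x_p)$, then $Z\neq E$, and (P1) gives $d_E(x_p^+,Z)\le\xi$ in $X_i$. The sets $\pi_E(x_p^+)$ are far apart. So for each $i$ and $Z$, this happens for at most one $p$.

Symmetrically, there are $y_1,\dots,y_5$ such that, for each $i$ and $W$, we have $W\notin A_i(y_q)$ for at most one $q$. By Lemma 2.1(b), the relation $x_p\ll gy_q$ fails for at most $20$ of the $25$ pairs $(p,q)$. This proves (a).

(b) By (a), assume $g\in M$. Consider the $2^q$ words $a$ of length $q$ in $a_1,a_2$.

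*Their inverses are pairwise incomparable for $\prec_2$.* The interval from $a^{-1}$ to $1$ consists of the $q-1$ cosets of the inverses of the proper non-empty suffixes of $a$. Counting these cosets excludes $a^{-1}\prec_2a'^{-1}$. If $a^{-1}F=a'^{-1}F$ with $a\ne a'$, the shortest differing suffixes give $a_2a_1^{-1}=kfk^{-1}\in F$, which is impossible. (In particular $v_i>0$.)

Put $u_a=(a_1^3a)^{-1}$, so that $u_a\lhd1\ll g$. Suppose that $u_a\lhd g$ fails for every $a$. Choose $w_a$ with $u_a\prec_1w_a\prec_1g$ and $w_a\prec_2u_a$. Since $u_a\lhd1$, comparability forces $1\prec_1w_a\prec_1g$. So all the $w_a$ lie within $D$ of one $X_1$-geodesic from $1$ to $gk$.

Let $a\ne a'$. We have $w_{a'}^-\notin A_2(a^{-1})$, since otherwise $a^{-1}$ and $a'^{-1}$ would both lie in $\mathcal G_2(w_{a'}^-,1^+)$. By Lemma 2.1(d), $w_{a'}^-\in B_2(u_a)$. Also $w_a^-\in A_2(u_a)$. Therefore $w_a\ne w_{a'}$, and Lemma 2.1(e) gives $d_2(w_a,w_{a'})\ge|w_a|_2-Cq$. It follows that
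$$\big||w_a|_1-|w_{a'}|_1\big|\ge d_1(w_a,w_{a'})-C\ge c|w_a|_1-Cq .$$

Only $O(q)$ of the $w_a$ have length at most $2Cq/c$, since they lie near an initial segment of the geodesic. The lengths of the others grow geometrically and are at most $|g|_1+C$. Hence $2^q\le C(q+L(g))$. This is false for some $q=O(1+\log L(g))$. For that $q$, some $a_1^3ag$ lies in $N$. ∎

For each $g$ fix such an element $\hat g=bgb'\in N$, with $b=b'=1$ if $g\in N$. Put $\nu(g)=\nu(\hat g)$.

**Lemma 3.3.** *For each $r$ there is $C$ such that, if $g=g'g''$ and $|g'|_j+|g''|_j\le|g|_j+r$ for at least one $j$, then*
$$\nu(g)\ge\nu(g')+\nu(g'')-CL(g).$$

*Proof.* Put $L=L(g)$, and let "near" mean within $O(L)$. Translating $\hat g$ gives $x\lhd y$ with $x$ near $1$, $y$ near $g$ and $x^{-1}y=\hat g$. Translating the factorizations of $\widehat{g'}$ and $\widehat{g''}$ gives chains
$$u_0\lhd\dots\lhd u_m,\qquad u_0'\lhd\dots\lhd u_n',\qquad m=\nu(g'),\quad n=\nu(g'').$$
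Here $u_0$ is near $1$, both $u_m$ and $u_0'$ are near $g'$, and $u_n'$ is near $g$.

Apply Lemma 2.2 to each chain, with $z=y$ and with $z=x$, and with error $O(L)$. By Lemma 2.1(c), after discarding $O(L)$ terms at each end, every remaining term $u$ satisfies $x\ll u\ll y$. Since $x\lhd y$, this implies $x\lhd u$.

Let $u_p$ be the last remaining term of the first chain. Suppose that an earlier remaining term $u_l$ fails $u_l\lhd y$. Choose $w$ with $u_l\prec_1w\prec_1y$ and $w\prec_2u_l$. Since $u_l\lhd u_p$, comparability forces $u_p\prec_1w$. By (2.1), Lemma 2.2 applies to $u_0,\dots,u_p$ with $z=w$, $j=1$ and bounded error, and $d_1(u_p,w)\le d_1(x,y)+C$. As $w^-\in A_2(u_l)$, we get $l\ge p-O(L)$. The same argument applies to the second chain. So all but $O(L)$ terms $u$ of the two chains satisfy $x\lhd u\lhd y$.

Finally, if $u_lF$ also occurs in the second chain, then (2.1) gives
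$$|g|_j\le|g'|_j-d_j(u_l,u_m)+|g''|_j+O(L).$$
Thus $d_j(u_l,u_m)=O(L)$, and so $m-l=O(L)$. The chains therefore share only $O(L)$ cosets, and Lemma 3.1 finishes the proof. ∎

## 4. Exponential tails

Put $\phi(g)=-t|g|_1-s|g|_2$ and $\Sigma_n(t,s)=\sum_{g\in I^n}e^{\phi(g)}$. By freeness and (3.1),
$$C^{-1}\Sigma_n\Sigma_m\le\Sigma_{n+m}\le C\Sigma_n\Sigma_m,$$
with $C$ locally uniform in $(t,s)$. So the *pressure* $P(t,s)=\lim\frac1n\log\Sigma_n\in(-\infty,\infty]$ exists and is convex, and
$$C^{-1}e^{nP}\le\Sigma_n\le Ce^{nP}.\tag{4.1}$$
We also write $P(\phi)$. Since $\nu(g)\le C(1+|g|_1)$ on $N$, we have $P(t+\delta,s)\le P(t,s)-c\delta$ for $\delta\geq0$.

The map $g\mapsto\hat g$ changes $\phi$ by $O(1+\log L(g))$, and its fibre over $h$ has at most $CL(h)^C$ elements. Hence, for $\lambda\ge0$,
$$\sum_{g\in\Gamma}(1+|g|_1)^{-1/4}e^{\phi(g)-\lambda\nu(g)}\le C\sum_{n\ge1}e^{-\lambda n}\Sigma_n.\tag{4.2}$$
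If $t>\Theta(s)$, then $\sum_n\Sigma_n<\infty$. Combining this with (4.1), and with (4.2) for $\lambda=0$, gives
$$t>\Theta(s)\ \Longrightarrow\ P(t,s)<0\ \Longrightarrow\ t\ge\Theta(s).\tag{4.3}$$
Letting $t\downarrow\Theta(s)$ in (4.1) shows that $\sup_n\Sigma_n(\Theta(s),s)<\infty$. So (4.2) is finite when $t=\Theta(s)$ and $\lambda>0$.

**Proposition 4.1.** *Let $t=\Theta(s)$. Suppose that $s\le0$, or $t\le0$, or (S) holds. Then there are $\lambda,\epsilon>0$ with*
$$\sum_{g\in\Gamma}e^{\phi(g)-\lambda\nu(g)+\epsilon|g|_1}<\infty .$$

*Proof.* Take $j=1$ if $s\le0$ or (S) holds, and $j=2$ otherwise. There is $r\ge1$ such that, for all $g$ and $0\le a\le|g|_j$, we can write $g=g'g''$ with
$$\big||g'|_j-a\big|\le r,\qquad|g'|_j+|g''|_j\le|g|_j+r,\qquad\phi(g)\le\phi(g')+\phi(g'')+C.$$
Under (S) this is immediate. Otherwise, split along an $X_j$-geodesic. The other length has a non-negative coefficient in $\phi$, so the triangle inequality suffices for it.

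For real $n\ge4r$, put
$$\Omega(n)=\sum_{||g|_j-n|\le4r}e^{\phi(g)-\lambda\nu(g)}.$$
If $|g|_j=n+m+\delta$ with $|\delta|\le4r$, split $g$ at $a=n+\delta/2$. Then $g'$ occurs in $\Omega(n)$ and $g''$ in $\Omega(m)$. By Lemma 3.3, for sufficiently small $\lambda>0$ there is $C_0\ge1$ with
$$\Omega(n+m)\le C_0(n+m)^{1/2}\,\Omega(n)\,\Omega(m).\tag{4.4}$$
Thus $\omega(n)=2C_0n^{1/2}\Omega(n)$ satisfies $\omega(2n)\le\omega(n)^2$.

By (4.2), the sum of $n^{-1/4}\Omega(n)$ over integers $n\ge4r$ is finite. Hence $\omega(n_0)\le e^{-1}$ for some $n_0$, and then $\Omega(2^pn_0)\le e^{-2^p}$ for all $p\ge0$. Every large $n$ is the sum of one number in $[n_0,2n_0)$ and $O(\log n)$ numbers of the form $2^pn_0$. So (4.4) gives $\Omega(n)\le e^{-n/n_0+O(\log^2n)}$, which proves the proposition. ∎

## 5. Proof of Theorem C, parts 1–3

Let $\mathcal O$ be the interior of $\{\Sigma_1<\infty\}=\{P<\infty\}$, and put
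$$U=\{s:(\Theta(s),s)\in\mathcal O\}.$$
This set is open. Since $\nu=1$ on $I$, Proposition 4.1 shows that $U\supset\mathbb R\setminus(0,v_2)$, and that $U=\mathbb R$ under (S). By (4.3) and continuity of $P$ on $\mathcal O$, we have $P(\Theta(s),s)=0$ on $U$. Also $P$ decreases in $t$ at rate at least $c$. By the implicit function theorem, part 1 reduces to the corresponding regularity of $P$ on $\mathcal O$.

Fix $(t,s)\in\mathcal O$ and a linear combination $\psi$ of $|\cdot|_1$ and $|\cdot|_2$. Put $p(x)=P(\phi+x\psi)-P(\phi)$. Define a measure on $I^n$ by $\mu_n(g)=e^{\phi(g)-nP(\phi)}$, with $I^0=\{1\}$. For all sufficiently small $|x|$,
$$C^{-1}e^{np(x)}\le\int e^{x\psi}d\mu_n\le Ce^{np(x)},\qquad C^{-1}\le\frac{\mu_{n+m}(gh)}{\mu_n(g)\mu_m(h)}\le C.\tag{5.1}$$

### Differentiability

We adapt Heurteaux's argument for quasi-Bernoulli measures [He]. Let $\alpha\le\beta$ be the left and right derivatives of $p$ at $0$, and keep the constant $C$ of (5.1). Put $\zeta=\psi/n-\beta$ on $I^n$. For fixed $y>0$ and large $n$, (5.1) gives $\int e^{y\zeta}d\mu_n\in[1/(2C),2C]$.

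Given $\epsilon>0$, choose $y>0$ with $Ce^{-y\epsilon}\le1/(8C)$. Put $\epsilon'=\min(\epsilon,1/y)$, and choose $y'>y$ with $2Ce^{-(y'-y)\epsilon'}\le1/(8C)$. The regions $\zeta\le-\epsilon$ and $\zeta\ge\epsilon'$ then each contribute at most $1/(8C)$ to $\int e^{y\zeta}d\mu_n$. Hence
$$\mu_n\big(|\psi/n-\beta|<\epsilon\big)\ge1/(4eC)\quad\text{for large }n.$$
The same holds for $\alpha$.

Suppose that $\alpha<\beta$. Fix $m$, and take $\epsilon<(\beta-\alpha)/(4m)$. For $0<l<m$, consider the products $gh$ with $g\in I^{ln}$, $h\in I^{(m-l)n}$ and
$$\Big|\frac{\psi(g)}{ln}-\alpha\Big|<\epsilon,\qquad\Big|\frac{\psi(h)}{(m-l)n}-\beta\Big|<\epsilon.$$
For large $n$, (3.1) shows that $\psi$ takes disjoint ranges of values on these $m-1$ sets. Each has $\mu_{mn}$-mass bounded below independently of $m$. Since the total mass is at most $C$, this is impossible for large $m$.

So the convex function $P$ has partial derivatives throughout $\mathcal O$, and is therefore $C^1$ there.

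### Analyticity

Suppose that both spaces are graphs of finite type. We use distance functions restricted to a finite set as states, in the spirit of [CF]. Let $V_i$ be the set of vertices within $D$ of $o_i$. For $h\in\bigcup_{n\geq1}I^n$, put
$$b_h^i(x)=d(x,hko_i)-|hk|_i\quad(x\in V_i),\qquad q(h)=(b_h^1,b_h^2).$$
The set $Q$ of states $q(h)$ is finite.

For $g\in I$ we have $1\ll g\ll gh$. By Lemma 2.1(e), every geodesic from $x\in V_i$ to $ghko_i$ passes within $D$ of $go_i$, and hence contains a vertex of $gV_i$. Therefore
$$d(x,ghko_i)-|hk|_i=\min_{x'\in V_i}\big(d(x,gx')+b_h^i(x')\big).$$
So $g\cdot q:=q(gh)$ and $c_i(g,q):=|ghk|_i-|hk|_i$ depend only on $g$ and $q=q(h)$.

Choose a minimal non-empty $I$-invariant set $Q_0\subset Q$, and define a matrix indexed by $Q_0$:
$$\mathcal L_{t,s}(q,q')=\sum_{g\in I:\ g\cdot q=q'}e^{-tc_1(g,q)-sc_2(g,q)}.$$
It is irreducible by minimality. Its entries are analytic on $\mathcal O$, because $c_i(g,q)=|g|_i+O(1)$.

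Along a word $g\in I^n$, the terms $c_i$ telescope to $|ghk|_i-|hk|_i=|g|_i+O(1)$. So the row sums of $\mathcal L_{t,s}^n$ are comparable to $\Sigma_n$, and $e^P$ is the Perron eigenvalue of $\mathcal L_{t,s}$. This eigenvalue is simple, so $P$ is analytic on $\mathcal O$. Part 1 follows.

### Strict convexity

Suppose that $\Theta$ is affine with slope $-\Lambda$ near $s\in U$. Take $t=\Theta(s)$ and $\psi=|\cdot|_2-\Lambda|\cdot|_1$. Then $p$ vanishes near $0$. So (5.1) gives $\mu_n(|\psi|\ge\rho)\le Ce^{-c\rho}$, uniformly in $n$. Fix $\rho_0$ with $\inf_n\mu_n(|\psi|\le\rho_0)>0$.

Let $T_n\subset I^n$ consist of the words having a prefix with $|\psi|\ge\rho$. Partition $T_n$ according to the first such prefix. By (5.1), the continuations with $|\psi|\le\rho_0$ carry a definite proportion of the mass of each part. Hence, as in Ottaviani's inequality,
$$\mu_n(T_n)\le C\mu_n(|\psi|\ge\rho-\rho_0-C).$$
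Fix $\rho$ so large that $\inf_n\mu_n(I^n\setminus T_n)>0$.

If $\psi$ were unbounded on $\bigcup_m I^m$, then by (3.1) we could choose $w\in I^m$ such that $|\psi(gw)|\ge\rho$ for every word $g$ with $|\psi(g)|<\rho$. The sets
$$(I^{lm}\setminus T_{lm})\,w\,I^{(n-l-1)m}\subset I^{nm},\qquad0\le l<n,$$
would be disjoint, with masses uniformly bounded below. This is impossible for large $n$.

So $\psi$ is bounded on $N$. By Lemma 3.2(b), $\psi(g)=O(1+\log L(g))$ on $\Gamma$. Applying this to powers of $g$ gives $\ell_2=\Lambda\ell_1$. This proves part 2.

### Concentration and rigidity

We have $\Theta(-x)=v_1+\tau x+o(x)$. So we can choose $x>0$ and $0<t<v_1$ with $t+x(\tau+\varepsilon)>\Theta(-x)$. Then
$$\#\{g:|g|_1<T,\ |g|_2>(\tau+\varepsilon)|g|_1\}\le e^{tT}\sum_ge^{-(t+x(\tau+\varepsilon))|g|_1+x|g|_2}=O(e^{tT}).$$
The lower tail is handled in the same way.

Convexity gives $\tau\ge v_1/v_2$. Equality forces $\Theta$ to be affine on $[0,v_2]$, so the spectra are proportional by part 2. Conversely, suppose that $\ell_2=\Lambda\ell_1$. Then $|\cdot|_2-\Lambda|\cdot|_1$ is bounded, by (3.1) and Lemma 3.2(a). So $\Theta$ is a line and $\tau=v_1/v_2$. This proves part 3. ∎

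## 6. Conjugacy classes: proof of Theorem C, part 4

**Lemma 6.1.** *An element $g\in M$ has at most $C(1+|g|_1)$ conjugates in $M$.*

*Proof.* Let $x^{-1}gx\in M$, and work with $\prec_1$. The elements $g^lx$ form a chain, and $d_1(g^lx,g^l)$ does not depend on $l$. By (2.2), $(g^n)^+\in B_1(x)$ and $(g^{-n})^-\in A_1(x)$ for large $n$. So $x$ is comparable with every $g^l$, and $g^{-n}\prec_1x\prec_1g^n$. Replacing $x$ by some $g^lx$, we may assume that $x\in F$ or $1\prec_1x\prec_1g$. Now use (2.1). ∎

By Lemma 3.2(a), (3.1) and Lemma 6.1, we can assign to each $g$ a conjugacy class with translation lengths $|g|_i+O(1)$, with fibres of size $O(1+|g|_1)$. Orbit balls are submultiplicative up to a constant, so they have size $e^{v_1T+o(T)}$. It follows that
$$\theta\ge\Theta,\qquad\#\{[g]:\ell_1(g)<T\}\ge e^{v_1T-o(T)}.\tag{6.1}$$
Under (R⁺), the inequality $\theta\le\Theta$ is immediate. From now on assume only (R).

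**Lemma 6.2.** *If $|h|_j\le\ell_j(h)+r$ for some $j$, and no conjugate of $h$ lies in $M$, then $\nu(h)\le CL(h)$.*

*Proof.* Put $L=L(h)$ and $m=\nu(h)$. Take a chain $u_0\ll\dots\ll u_m$ with endpoints within $O(L)$ of $1$ and $h$, and let $u$ be a middle term. We have $|h^2|_j\ge2\ell_j(h)\ge2|h|_j-2r$. So the broken path $1,u,h,hu,h^2$ has $d_j$-length at most $|h^2|_j+O(L)$, as does its translate by $h^{-1}$.

Thus the two parts of Lemma 2.2 apply, with $z=hu$ and $z=h^{-1}u$ respectively, and with error $O(L)$. If $m/L$ is large, they give $(hu)^+\in B_i(u)$ and $u^-\in A_i(hu)$ for both $i$. Then $u^{-1}hu\in M$ by Lemma 2.1(b), a contradiction. ∎

Let $s\notin(0,v_2)$ and $t=\Theta(s)$. Take $j=1$ if $s\le0$, and $j=2$ otherwise. For each class that misses $M$, choose a representative $h$ as in (R) for $X_j$. The other length has a non-negative coefficient in $\phi$, so
$$-t\ell_1(h)-s\ell_2(h)\le\phi(h)+C.$$
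By Lemma 6.2 and Proposition 4.1, the sum over these classes converges on a neighbourhood of $(t,s)$. By (3.1), the sum over the classes that meet $M$ is at most a constant times the orbital series. Hence $\theta=\Theta$ near $s$.

The concentration argument of §5 now applies word for word to conjugacy classes. By (R) and (6.1), $\#\{[g]:\ell_1(g)<T\}=e^{v_1T+o(T)}$. So all but an exponentially small proportion of these classes satisfy
$$\ell_1>(1-\varepsilon)T\quad\text{and}\quad|\ell_2-\tau\ell_1|\le\varepsilon\ell_1.$$
Since $\ell_2\le C\ell_1$, the mean distortion exists and equals $-\theta'(0)$.

If $\theta$ is a line, it passes through $(0,v_1)$ and $(v_2,0)$, so $\tau=v_1/v_2$. This equality implies proportionality by part 3, and proportionality makes $\theta$ a line. ∎

## 7. Proof of Theorem A

Being contracting does not depend on the cubulation [G, Lemma 4.6]. It does not depend on the weights either: contraction is equivalent to the existence of a constricting projection [ACT, Proposition 2.9], and changing weights is bi-Lipschitz and preserves geodesic edge paths.

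By [Ha], after one cubical subdivision every element fixes a vertex or translates along a geodesic *axis*. By cocompactness, a conjugate has its fixed vertex or axis near the base point. This gives (R). In particular $\theta$ is finite, convex and decreasing. Theorem C now gives (a) and (b). For (c), we verify (S) and (R⁺).

**Assume (H2).** By [FLS, Theorem 2.15], the cubulations induce the same coarse median structure. That is, a coarsely equivariant quasi-isometry $X_1\to X_2$ preserves medians up to bounded error. The distance from $y$ to the median of $x,y,z$ is $\frac12(d(x,y)+d(y,z)-d(x,z))$. Thus a bound on $|g|_1+|h|_1-|gh|_1$ gives a bound on $|g|_2+|h|_2-|gh|_2$. Splitting along $X_1$-geodesics proves (S).

If $h$ has an $X_1$-axis or fixed vertex near $o_1$, then $|h^n|_1=n\ell_1(h)+O(1)$. Hence $2|h^n|_2\le|h^{2n}|_2+C$ for all $n$. Iterating gives $|h|_2\le\ell_2(h)+C$, which proves (R⁺).

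**Assume that $\Gamma$ is hyperbolic relative to virtually abelian subgroups.** We use three known facts, whose bounds depend on the quasi-geodesic constants.

- (i) Vertices of a geodesic in the relative Cayley graph lie uniformly close to any quasi-geodesic in $\Gamma$ with the same endpoints [Hr, Lemma 8.8].
- (ii) Quasi-geodesics with endpoints in a peripheral subgroup stay uniformly close to it [DS, Lemma 4.15].
- (iii) Non-parabolic elements of infinite order have unbounded orbits in the relative Cayley graph [O].

A peripheral subgroup $H$ acts geometrically on some $\mathbb R^n$, with a finite-index subgroup acting by translations. By (ii), the union of all geodesics between points of $Ho_i$ is an $H$-cocompact graph. Burago's theorem [Bu, CS] says that an orbit metric of a geometric $\mathbb Z^n$-action on a length space is within bounded distance of a norm. So there are norms with
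$$d_i(h,h')=\|h\cdot0-h'\cdot0\|_i+O(1)\qquad(h,h'\in H).$$
Splitting along Euclidean segments proves (S) for elements of $H$. Conjugating a Euclidean axis or fixed point close to $0$ proves (R⁺) for them.

For general $g$, take a relative geodesic $1=x_0,\dots,x_m=g$. By (i), applied to subpaths, both metrics are additive up to $O(1)$ on ordered triples of its vertices. Choose $l$ with $|x_l|_1\le a\le|x_{l+1}|_1$. The element $x_l^{-1}x_{l+1}$ is a generator or is peripheral, and splitting it gives (S). This argument also proves (S) for any two word metrics.

There are finitely many torsion classes, by (R). It remains to prove (R⁺) for non-parabolic $h$ of infinite order. Join $h^{-n}o_i$ to a nearest point of an $X_i$-axis of $h$, follow the axis, and leave it by a shortest path to $h^no_i$. For large $n$ this path is a $(3,0)$-quasi-geodesic. By (iii), relative geodesics from $h^{-n}$ to $h^n$ have arbitrarily many vertices. The number of group elements near the initial and final legs is bounded independently of $n$. So by (i), some vertex $x$ is uniformly close to both axes, and $x^{-1}hx$ is the required representative. ∎

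## 8. Proof of Theorem B

The mechanism is a series that converges at its critical exponent, as in [DOP] and in Cartwright's random walks on free products [Ca].

Let $H=\mathbb F_5\times\mathbb Z^5$ and $\Gamma=H*\langle z\rangle$. Write $\bar w\in\mathbb Z^5$ for the abelianization of $w\in\mathbb F_5$. Let $X_1$ be the universal cover of the Salvetti complex, with the $z$-loop subdivided into $b$ unit edges. Let $X_2$ be the same complex, with the action twisted by the automorphism
$$(w,m)\mapsto(w,m+\bar w),\qquad z\mapsto z.$$
Both actions are co-special, $z$ is contracting, and $v_1=v_2$.

Every conjugacy class has a representative that is cyclically reduced in the free product, and has cyclically reduced $\mathbb F_5$-coordinate if it lies in $H$. This representative realizes both translation lengths. So (R⁺) holds, and $\theta=\Theta$.

Put $u=t+s$ and $\kappa=\log9$. For $u>0$, define
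$$\Phi(u,s)=\sum_{(w,m)\ne1}e^{-u|w|-(u-s)|m|-s|m+\bar w|},\qquad\Xi(u)=\frac2{e^{bu}-1},$$
using the $\ell^1$ norm on $\mathbb Z^5$. By normal forms in the free product, the orbital series converges exactly when $\Phi\,\Xi<1$. For $0<s<u$ and $a\in\mathbb Z^5$, we have, with locally uniform constants,
$$e^{-s|a|}\le\sum_me^{-(u-s)|m|-s|m+a|}\le Ce^{-c|a|}.\tag{8.1}$$
The upper bound persists if the terms are multiplied by $1+|m|+|m+a|$.

**Step 1: $\Phi$ is finite and locally Lipschitz on $\{u\ge\kappa,\ 0<s<u\}$.** We claim that, uniformly in $a$,
$$\#\{w:|w|=n,\ \bar w=a\}\le C\,9^nn^{-5/2}.\tag{8.2}$$
Write a uniformly random reduced word of length $n$ as a product of maximal powers of the generators $x_1,\dots,x_5$. In each successive pair of letters, the second starts a new power of $x_j$ with conditional probability at least $\frac79\cdot\frac29$. So, except with exponentially small probability, there are at least $cn$ powers of each $x_j$.

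Condition on the word with its signs erased. The signs of the powers are then independent and uniform. Erdős's Littlewood–Offord inequality [E] says that a sum of $p$ non-zero integers with independent uniform signs takes any given value with probability $O(p^{-1/2})$. Applying it to the five conditionally independent coordinates proves (8.2).

By (8.1) and (8.2), the series for $\Phi$ and for its termwise first derivatives are bounded, locally uniformly, by $C\sum n^{-3/2}$. This proves Step 1.

**Step 2: $\Phi=\infty$ for $0<s<u<\kappa$.** Some $a$ is the abelianization of at least $9^n/(2n+1)^5$ words of length $n$. By inversion, so is $-a$. Join a word of each kind by one letter, chosen to avoid cancellation. This gives at least $9^{2n}/(2n+1)^{10}$ words of length $2n+1$ with $|\bar w|=1$. Now use (8.1).

**Step 3: the corners.** The function $G(s)=\Phi(\kappa,s)$ is finite and convex on $(0,\kappa)$. The substitution $m\mapsto-m-\bar w$ shows that $G(s)=G(\kappa-s)$. The terms with $m=0$ show that $G(s)\to\infty$ as $s\to0$. For large $b$ we have $G(\kappa/2)\,\Xi(\kappa)<1$, and hence
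$$\{s:G(s)\,\Xi(\kappa)\le1\}=[s_0,s_1],\qquad 0<s_0<s_1=\kappa-s_0.$$
On this interval the orbital series converges for every $u>\kappa$. By Step 2, $\theta(s)=\kappa-s$ there.

For $s$ slightly below $s_0$, convexity gives $G(s)\,\Xi(\kappa)\ge1+c(s_0-s)$. By Step 1, for small $\delta\ge0$,
$$\Phi(\kappa+\delta,s)\,\Xi(\kappa+\delta)\ge1+c(s_0-s)-C\delta.$$
Thus $\theta(s)\ge\kappa-s+(c/C)(s_0-s)$. So the left derivative of $\theta$ at $s_0$ is less than $-1$, while the right derivative is $-1$. The same argument gives a corner at $s_1$.

Finally, $s_0\to0$ as $b\to\infty$. Also $\Phi(u,0)$ is finite exactly when $u>\kappa$, and $\Xi(u)\to0$ as $b\to\infty$. So $v_2=\theta(0)\ge\kappa$ and $v_2\to\kappa$. Taking $b$ large proves Theorem B. ∎

## References

- [ACT] G. Arzhantseva, C. Cashen, J. Tao, *Growth tight actions*, Pacific J. Math. 278 (2015).
- [BBFS] M. Bestvina, K. Bromberg, K. Fujiwara, A. Sisto, *Acylindrical actions on projection complexes*, Enseign. Math. 65 (2019).
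- [Bu] D. Burago, *Periodic metrics*, Adv. Soviet Math. 9 (1992).
- [Ca] D. Cartwright, *Some examples of random walks on free products of discrete groups*, Ann. Mat. Pura Appl. 151 (1988).
- [CCCR] S. Cantrell, P. Carrasco, E. Corso, F. Rodriguez Hertz, *The moduli space of quasimorphisms on subshifts and its pressure geometry*, arXiv:2610.26778.
- [CF] D. Calegari, K. Fujiwara, *Combable functions, quasimorphisms, and the central limit theorem*, Ergodic Theory Dynam. Systems 30 (2010).
- [CR] S. Cantrell, E. Reyes, *Rigidity phenomena and the statistical properties of group actions on CAT(0) cube complexes*, arXiv:2310.10595.
- [CS] F. Cerocchi, A. Sambusetti, *Quantitative bounded distance theorem and a Margulis' lemma for $\mathbb Z^n$-actions, with applications to homology*, Groups Geom. Dyn. 10 (2016).
- [CT1] S. Cantrell, R. Tanaka, *The Manhattan curve, ergodic theory of topological flows and rigidity*, arXiv:2104.13451.
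- [CT2] S. Cantrell, R. Tanaka, *Invariant measures of the topological flow and measures at infinity on hyperbolic groups*, J. Mod. Dyn. 20 (2024).
- [DOP] F. Dal'bo, J.-P. Otal, M. Peigné, *Séries de Poincaré des groupes géométriquement finis*, Israel J. Math. 118 (2000).
- [DS] C. Druţu, M. Sapir, *Tree-graded spaces and asymptotic cones of groups*, Topology 44 (2005).
- [E] P. Erdős, *On a lemma of Littlewood and Offord*, Bull. Amer. Math. Soc. 51 (1945).
- [FLS] E. Fioravanti, I. Levcovitz, M. Sageev, *Coarse cubical rigidity*, arXiv:2210.11418 (numbering as cited in [CR]).
- [G] A. Genevois, *Hyperbolicities in CAT(0) cube complexes*, arXiv:1709.08843.
- [Ha] F. Haglund, *Isometries of CAT(0) cube complexes are semi-simple*, arXiv:0705.3386.
- [He] Y. Heurteaux, *Estimations de la dimension inférieure et de la dimension supérieure des mesures*, Ann. Inst. H. Poincaré Probab. Statist. 34 (1998).
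- [Hr] G. C. Hruska, *Relative hyperbolicity and relative quasiconvexity for countable groups*, Algebr. Geom. Topol. 10 (2010).
- [KOZ] D. M. Kim, H. Oh, A. Zimmer, *Strict concavity of the growth indicator function for relatively Anosov groups*, arXiv:2607.13760.
- [O] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006).
- [RW] E. Reyes, T. Wang, *Regularity of Manhattan manifolds and exact dimensionality for relatively Anosov groups*, arXiv:2607.13730.
- [WXY] R. Wan, X. Xu, W. Yang, *Marked length spectrum rigidity in groups with contracting elements*, arXiv:2402.10165.
- [Y] W. Yang, *Statistically convex-cocompact actions of groups with contracting elements*, Int. Math. Res. Not. (2019).
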